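\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
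\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\title[Jacobian groups as Galois modules]{Classification of Jacobian groups of graphs as Galois modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\Gamma$ be a finite group and $\ell$ a prime, with $\ell = 2$ if $\Gamma$ has even order.
We determine, away from $\ell$, which $\Z[\Gamma]$-modules with pairing are Jacobian groups of Galois coverings of graphs with group $\Gamma$.
There are exactly two obstructions.
One is a numerical condition on the Sylow subgroups of $\Gamma$.
The other lies in a finite class group, every element of which occurs, so the local-global principle fails in general.
For abelian $\Gamma$, the second obstruction refines the fact that the Fitting ideal of the Picard group is principal.
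\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Gamma$ be a finite group.
By a \emph{$\Gamma$-covering} we mean a Galois covering $Y/X$ of finite connected graphs with Galois group $\Gamma$.
The Jacobian group $\Jac(Y)$ is then a finite $\Z[\Gamma]$-module, a counterpart of the ideal class group of a Galois extension of number fields.

Kataoka \cite{Kat23} studied the structure of this module and showed that it is self-dual.
For abelian $\Gamma$, he noted that the Fitting ideal of $\Pic(Y)$ is generated by a single element $Z_{Y/X}$ related to the Ihara zeta function, and he computed the Fitting ideal of $\Jac(Y)$ modulo the norm element.
Such results restrict the isomorphism class of $\Jac(Y)$, and one would like to know all the restrictions.
In this paper we find them, for an arbitrary finite group $\Gamma$ and simultaneously at all primes but one.

\subsection{Main result}\label{ss:main}

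A \emph{triple} $\bM = (M, \lambda, \alpha)$ consists of a finite $\Z[\Gamma]$-module $M$, a perfect symmetric $\Gamma$-invariant pairing $\lambda \colon M \times M \to \Q/\Z$, and a class $\alpha \in H^1(\Gamma, M)$.
It is the direct sum of its $p$-parts $\bM_p$.
A $\Gamma$-covering gives the triple
\[
\bM(Y) = (\Jac(Y), \lambda_Y, \alpha_Y),
\]
where $\lambda_Y$ is the monodromy pairing and $\alpha_Y$ is the class of the extension
\[
0 \to \Jac(Y) \to \Pic(Y) \to \Z \to 0.
\]

\emph{Throughout, we fix a prime $\ell$, and we require $\ell = 2$ if $\#\Gamma$ is even.}
We put $\Z' = \Z[1/\ell]$.
For a prime $p \neq \ell$ and a Sylow $p$-subgroup $\Pi \subset \Gamma$, with norm element $N_{\Pi}$, consider the condition
\begin{equation}\label{eq:A}
\text{$\#\Pi$ divides the order of $\alpha$}, \quad \text{and} \quad [M^{\Pi} : N_{\Pi} M] = \# \Pi^{\ab}. \tag{$\mathrm{A}_p$}
\end{equation}
It depends only on $\bM_p$, and it is empty when $p \nmid \#\Gamma$.

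In \S\ref{sec:obs} we define a finite abelian group $C(\Gamma)$, and a class $c(\bM) \in C(\Gamma)$ for each triple that satisfies \eqref{eq:A} for all $p \neq \ell$.
When $\Gamma$ is abelian, $C(\Gamma)$ is the narrow class group of the order of elements of $\Z'[\Gamma]$ fixed by $\gamma \mapsto \gamma^{-1}$.

\begin{thm}\label{thm:main}
Let $\bM$ be a triple such that $\#M$ is prime to $\ell$.
There exists a $\Gamma$-covering $Y/X$ such that $\bM$ is isomorphic to the prime-to-$\ell$ part of $\bM(Y)$ if and only if
\begin{itemize}
\item[(A)] the condition \eqref{eq:A} holds for all $p \neq \ell$, and
\item[(B)] $c(\bM) = 0$.
\end{itemize}
\end{thm}

Taking $\ell = 2$, we obtain a classification of the odd parts of the Jacobian groups of $\Gamma$-coverings for every finite group $\Gamma$.
The next result says that (B) is as strong as it could be, and that it cannot be detected at finitely many primes.

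\begin{thm}\label{thm:all}
Let $\bM$ be a triple of order prime to $\ell$ that satisfies {\rm (A)}, and let $\Sigma$ be a finite set of primes.
Every element of $C(\Gamma)$ equals $c(\bM')$ for some triple $\bM'$ of order prime to $\ell$ that satisfies {\rm (A)} and has $\bM'_p \simeq \bM_p$ for all $p \in \Sigma$.
\end{thm}

\begin{cor}\label{cor:p}
Let $p$ be a prime that is odd or does not divide $\#\Gamma$.
A triple of $p$-power order is the $p$-part of $\bM(Y)$ for some $\Gamma$-covering if and only if it satisfies \eqref{eq:A}.
\end{cor}

For instance, let $\Gamma = \Z/7\Z$.
The group $\Z/7\Z$ with the pairing $xy/7$ is the $7$-part of the Jacobian group of a $\Gamma$-covering, but it is never the whole odd part (Example \ref{eg:7}).
In \S\ref{sec:ab} we also determine which ideals occur as Fitting ideals in the setting of \cite{Kat23}.

\begin{rem}\label{rem:limit}
We do not determine the $\ell$-part.
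In particular, the $2$-part remains open when $\#\Gamma$ is even.
Theorem \ref{thm:main} becomes false if no prime is removed, already for the trivial group (Example \ref{eg:2}).
\end{rem}

\begin{rem}\label{rem:prev}
For trivial $\Gamma$, the realization of groups with pairing was studied by Gaudet--Jensen--Ranganathan--Wawrykow--Weisman \cite{GJRWW}, and for arithmetical graphs by Bosch--Lorenzini \cite{BL02}.
In \cite{GJRWW}, all groups with pairing of odd order are realized exactly, assuming the generalized Riemann hypothesis.
For coverings, Reiner--Tseng \cite{RT14} compare $\Jac(Y)$ with $\Jac(X)$, and Kataoka \cite{Kat26} determines the possible Iwasawa invariants of $\Z_p$-coverings.

The analogous problem for minus class groups of CM-fields is studied by Greither--Kataoka \cite{GK24, GK25}, who work up to an equivalence relation that disregards cohomologically trivial modules.
Theorem \ref{thm:main} is a classification up to isomorphism.
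\end{rem}

\subsection{Idea of proof}\label{ss:idea}

The Laplacian of a $\Gamma$-covering is a hermitian matrix over $\Z[\Gamma]$ that is killed by the degree map and whose entries satisfy sign conditions.
The proof has three steps.
\begin{itemize}
\item[(1)]
Ignoring the signs, we show that $\bM_p$ is presented by such a matrix over $\Z_p[\Gamma]$ exactly when \eqref{eq:A} holds.
\item[(2)]
We show that the determinant of this matrix is an invariant of $\bM_p$, up to determinants of invertible hermitian matrices.
These invariants define $c(\bM)$.
\item[(3)]
If $c(\bM) = 0$, we place all the local matrices on one variety of hermitian matrices with fixed determinant.
We then apply strong approximation away from $\ell$.
Because $\ell$ is a finite place, we can also approximate at the real place, where the sign conditions are open.
\end{itemize}

Step (1) is an equivariant version of Wall's theorem \cite{Wal63} that linking forms come from lattices.
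The condition \eqref{eq:A} is modelled on Tate's theorem on class modules, and $C(\Gamma)$ is a variant of Fr\"ohlich's hermitian class group \cite{Fro84}.
Approximation at finitely many primes was used to meet the sign conditions in \cite{Kat26}.
The deepest input of step (3) is a strong approximation theorem for homogeneous spaces, which we quote from Borovoi--Demarche \cite{BD13}.

\subsection{Organization of this paper}

Presentations and their determinants are introduced in \S\ref{sec:pres}.
Steps (1), (2), and (3) occupy \S\ref{sec:local}, \S\ref{sec:obs}, and \S\ref{sec:global}, respectively.
Abelian coverings and examples are treated in \S\ref{sec:ab}.
Appendix \ref{sec:app} contains two lemmas on the values of hermitian determinants.

\section{Graphs and presentations}\label{sec:pres}

From now on $p$ denotes a prime different from $\ell$.
Thus \emph{$p$ is odd whenever $\#\Gamma$ is even}, and in particular whenever $p \mid \#\Gamma$.
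All bilinear forms on $\Gamma$-modules are understood to be $\Gamma$-invariant.
We write $V^*$ for the linear dual of a lattice and $M^{\vee}$ for the Pontryagin dual of a finite module.

\subsection{Hermitian determinants}\label{ss:det}

For a commutative ring $\cO$, we give $\cO[\Gamma]$ the involution $\gamma^* = \gamma^{-1}$.
The module $F = \cO[\Gamma]^n$ has the $\cO$-basis $S = \Gamma \times \{1, \dots, n\}$.
Let $\langle\ , \ \rangle$ be the form for which $S$ is orthonormal, and let $\deg \colon F \to \cO$ send each element of $S$ to $1$.
We identify $\End_{\Gamma}(F)$ with $M_n(\cO[\Gamma])$, so that the adjoint $g^*$ is the conjugate transpose of $g$.
We call $h$ \emph{hermitian} if $h^* = h$.
The image of $g$ under the augmentation is written $\ol{g} \in M_n(\cO)$.

Decompose $\Q[\Gamma] = \prod_i A_i$ into simple algebras, where $A_0 = \Q$ belongs to the trivial character and has idempotent $e$.
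The involution is positive, so it preserves each $A_i$.
The center $K_i$ of $A_i$ has a totally real fixed field $k_i$, and $K_i$ is either $k_i$ or a CM-field.
Put
\[
k = \prod_i k_i, \qquad k_p = k \otimes \Q_p,
\]
and let $k^+ \subset k^{\times}$ be the group of totally positive elements.

For a hermitian $h \in M_n(A_i)$ we define $\Nm_i(h) \in k_i$.
It is the reduced norm $\Nrd(h)$ if the involution on $A_i$ is orthogonal or unitary.
If the involution is symplectic, it is the pfaffian norm, that is, the polynomial square root of $\Nrd(h)$ with value $1$ at $h = 1$ (see \cite[\S 2]{KMRT}).
We put $\Nm = (\Nm_i)_i$, and use the same notation after extending scalars.
Over an algebraic closure, $\Nm_i$ becomes the determinant of symmetric matrices, the determinant of all matrices, or the pfaffian of alternating matrices.
Hence each $\Nm_i$ is a homogeneous polynomial, and
\[
\Nm(h \oplus h') = \Nm(h) \Nm(h'), \quad
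\Nm(g h g^*) = \Nm(g g^*) \Nm(h), \quad
\Nm(h^{-1}) = \Nm(h)^{-1}.
\]
Here $\Nm_i(gg^*)$ equals $\Nrd(g)$ in the symplectic case and $\Nrd(g) \Nrd(g)^*$ otherwise.
Positive definite matrices have totally positive norm.

\subsection{Presentations}

Let $\cO$ be $\Z$, $\Z'$, or $\Z_p$.

\begin{defn}\label{defn:pres}
A \emph{presentation} of size $n$ over $\cO$ is a pair $(L, d)$ of the following kind.
The map $d \colon F = \cO[\Gamma]^n \to \cO$ is a surjective $\Gamma$-homomorphism, and $L$ is a hermitian endomorphism of $F$ whose image is a submodule of finite index in $Q = \Ker(d)$.
\end{defn}

Such an $L$ factors through the quotient $F = F^* \to Q^*$ and gives an injection $L \colon Q^* \to Q$.
So $B(x, y) = \langle x, L^{-1} y \rangle$ is a nondegenerate symmetric form on $Q$ with values in $\cO \otimes \Q$, and $LF$ is the dual lattice of $Q$ with respect to $B$.
We obtain a triple
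\[
M = Q / LF, \qquad \lambda = B \bmod \cO, \qquad \alpha = [\gamma \mapsto \gamma v - v],
\]
where $v \in F$ is any element with $d(v) = 1$.
We say that $(L, d)$ \emph{presents} any triple isomorphic to this one.
Note that $\alpha$ is the class of the extension $0 \to M \to F/LF \to \cO \to 0$.

Let $\ol{d} \in \cO^n$ be the row vector of the values of $d$ on the standard $\cO[\Gamma]$-basis.
The symmetric matrix $\ol{L}$ has rank $n-1$ and is killed by the primitive vector $\ol{d}$.
Its adjugate is therefore $\kappa \cdot {}^t\ol{d}\,\ol{d}$ for a unique nonzero $\kappa \in \cO$.
We define the \emph{determinant} $\delta(L, d) \in (k \otimes \cO)^{\times}$ by
\[
\delta(L, d)_0 = \kappa, \qquad \delta(L, d)_i = \Nm_i(L) \quad (i \neq 0).
\]
When $d = \deg$, we write just $L$ and $\delta(L)$.
In this case $\kappa$ is the minor of $\ol{L}$ obtained by deleting the first row and column.

The next lemma is immediate from the definitions.

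\begin{lem}\label{lem:ops}
Let $(L, d)$ be a presentation.
Let $g \in \GL_n(\cO[\Gamma])$, and let $u \in \GL_m(\cO[\Gamma])$ be hermitian.
Then $(gLg^*, d g^{-1})$ and $(L \oplus u, d \oplus 0)$ present the same triple as $(L, d)$.
Their determinants are $\Nm(gg^*) \delta(L, d)$ and $\Nm(u) \delta(L, d)$, respectively.
\end{lem}

With $g \in \GL_n(\cO)$ we can move $\ol{d}$ to any primitive vector.
For $n \geq 2$ we can take $g \in \SL_n(\cO)$, and then the determinant does not change.

\begin{lem}\label{lem:ext}
Let $d \colon F = \Z_p[\Gamma]^n \to \Z_p$ be a surjective $\Gamma$-homomorphism with kernel $Q$.
Every symmetric form $b$ on $Q$ with values in $\Z_p$, or in $\Q_p/\Z_p$, extends to a symmetric form on $F$ with values in the same group.
\end{lem}

\begin{proof}
If $p \nmid \#\Gamma$, then $Q$ is a direct summand of $F$.
Otherwise $p$ is odd.
We may assume $d = \deg$, and then
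\[
(x, y) \mapsto -\frac{1}{2} \sum_{u, v \in S} \langle x, u \rangle \langle y, v \rangle \, b(u - v, u - v)
\]
is an extension of $b$, by polarization.
\end{proof}

\subsection{Graphs}

We follow the conventions of \cite[\S 2]{Kat23}, so multiple edges and loops are allowed.
A $\Gamma$-covering is the same as a finite connected graph $Y$ with an action of $\Gamma$ that is free on the vertices and on the unoriented edges, with $X = \Gamma \backslash Y$.
Then $\Div(Y) \simeq \Z[\Gamma]^n$, where $n$ is the number of vertices of $X$, and the Laplacian $\cL_Y$ is a presentation over $\Z$ with $d = \deg$.
Its triple is $\bM(Y)$, by the definitions of $\Jac(Y)$ and of the monodromy pairing \cite{BL02, Sho10}.
Since $\cL_Y$ is positive definite on the divisors of degree zero, we have
\begin{equation}\label{eq:pos}
\delta(\cL_Y) \in k^+.
\end{equation}

\section{The local problem}\label{sec:local}

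The aim of this section is the following.

\begin{thm}\label{thm:local}
A triple of $p$-power order has a presentation over $\Z_p$ if and only if it satisfies \eqref{eq:A}.
\end{thm}

Fix a Sylow $p$-subgroup $\Pi$ and write $h^i(V) = \hat{H}^i(\Pi, V)$ for Tate cohomology.
We use the following standard facts (see \cite[Chapter VI]{Bro82}).
\begin{itemize}
\item The cup product makes $h^i(M)$ dual to $h^{-i-1}(M^{\vee})$ for finite $M$, and $h^i(V)$ dual to $h^{-i}(V^*)$ for a lattice $V$.
\item A $\Z_p[\Gamma]$-lattice is projective if $h^i$ vanishes on it in two consecutive degrees.
\item Every extension of a lattice by a projective lattice splits.
\end{itemize}
For $Q = \Ker(\deg) \subset F = \Z_p[\Gamma]^n$, we have $h^i(Q) \simeq h^{i-1}(\Z_p)$ and $h^i(Q^*) \simeq h^{i+1}(\Z_p)$.
In particular,
\begin{equation}\label{eq:orders}
h^0(Q) = h^0(Q^*) = 0, \qquad \# h^{-1}(Q) = \# h^1(Q^*) = \# \Pi^{\ab},
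\end{equation}
and $h^1(Q)$ is cyclic of order $\#\Pi$, generated by the class of $\gamma \mapsto \gamma v - v$ for $v \in S$.

\subsection{Necessity}

Let $L$ be a presentation with $d = \deg$.
We may assume $p \mid \#\Gamma$, so $p$ is odd.
We have
\[
Lx = -\frac{1}{2} \sum_{u \neq v} \langle Lu, v \rangle \, \langle u - v, x \rangle \, (u - v),
\]
the sum being over ordered pairs of distinct elements of $S$.
As $\Gamma$ permutes these pairs freely, $L \colon Q^* \to Q$ factors through a free $\Z_p[\Gamma]$-module.
Hence we have exact sequences
\[
0 \to h^i(Q) \to h^i(M) \to h^{i+1}(Q^*) \to 0 \qquad (i \in \Z).
\]
The cases $i = 1$ and $i = 0$ give the two parts of \eqref{eq:A}.

\subsection{Forms on projective modules}

An absolutely irreducible character is called \emph{orthogonal} or \emph{symplectic} if its representation has a nonzero symmetric or alternating form, respectively.
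In a representation with a nondegenerate symmetric form, symplectic characters have even multiplicity.
In one with a nondegenerate alternating form, orthogonal characters have even multiplicity.

\begin{lem}\label{lem:proj}
Let $V$ be a finitely generated projective $\Z_p[\Gamma]$-module.
Suppose that its character is self-dual and contains each symplectic character with even multiplicity.
Then $V$ has a unimodular symmetric form.
\end{lem}

\begin{proof}
Projective modules are determined by their characters \cite[\S 16.1]{Ser77}, so $V \simeq V^*$.
Every module $W \oplus W^*$ has a unimodular symmetric form.
We can therefore write $V = V' \oplus V''$, where $V''$ has such a form and $V'$ is a sum of pairwise non-isomorphic self-dual indecomposable modules, none of which has such a form.
We show that $V' = 0$.

Let $\cO$ be the ring of integers of a sufficiently large finite extension of $\Q_p$.
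Let $P_j$ run over the indecomposable projective $\cO[\Gamma]$-modules, and let $x_j$ be the multiplicity of $P_j$ in $V' \otimes \cO$.
Since Schur indices over finite fields are trivial, $x_j \in \{0, 1\}$.
We claim that $x_j = 0$ whenever $P_j$ is self-dual.

If $p = 2$, then $\#\Gamma$ is odd and the only self-dual $P_j$ is the trivial module.
The claim holds because $\Z_2$ is not a summand of $V'$.

Let $p$ be odd.
For an indecomposable summand $W$ of $V'$, choose an isomorphism $f \colon W \to W^*$.
As $\End_{\Gamma}(W)$ is local, one of $f + f^*$ and $f - f^*$ is an isomorphism, and it must be the second.
So $V'$ has a unimodular alternating form, and orthogonal characters occur in it with even multiplicity.
So do symplectic characters, since this is true for $V$ and $V''$.
The other characters occur in dual pairs.
Therefore the inner product $\sum_j c_{ij} x_j$ of the characters of $P_i$ and $V'$ is even whenever $P_i$ is self-dual; here $(c_{ij})$ is the Cartan matrix.
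In this sum the terms with $P_j$ not self-dual cancel in pairs modulo $2$.

It remains to see that the submatrix $c_{\mathrm{sd}}$ of $(c_{ij})$ with self-dual indices has odd determinant.
Duality is an involution of the index set that preserves $(c_{ij})$.
In the expansion of $\det(c_{ij})$ modulo $2$, only the permutations commuting with this involution contribute, and they preserve the set of self-dual indices.
Thus $\det(c_{ij})$ is a multiple of $\det(c_{\mathrm{sd}})$ modulo $2$.
But $\det(c_{ij})$ is a power of $p$ \cite[\S 16.1]{Ser77}.
This proves the claim.

Suppose that $W$ is an indecomposable summand of $V'$, with an isomorphism $f \colon W \to W^*$.
By the claim, $W \otimes \cO$ has the form $W_1 \oplus W_1^*$, so it has a unimodular symmetric form.
This form is an $\cO$-linear combination of symmetric forms $b \colon W \to W^*$.
No such $b$ is an isomorphism, so each $f^{-1} b$ lies in the radical of $\End_{\Gamma}(W)$.
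The radical generates a topologically nilpotent ideal of $\End_{\Gamma}(W) \otimes \cO$, which contains no unit.
This is a contradiction.
\end{proof}

\subsection{Sufficiency}

Let $(M, \lambda, \alpha)$ be a triple of $p$-power order that satisfies \eqref{eq:A}.
A cocycle representing $\alpha$ is the same as a $\Gamma$-homomorphism from the augmentation ideal $I$ of $\Z_p[\Gamma]$ to $M$.
Since $Q \simeq I \oplus \Z_p[\Gamma]^{n-1}$, for large $n$ there is a surjection $\pi \colon Q \to M$ such that $\gamma \mapsto \pi(\gamma v - v)$ represents $\alpha$, where $v \in S$.
Put $P = \Ker(\pi)$.

Extend $\lambda \circ (\pi \times \pi)$ to $F$ by Lemma \ref{lem:ext}, and lift its values on $S \times S$ by a set-theoretic section of $\Q_p \to \Q_p/\Z_p$.
We get a symmetric form $B \colon Q \times Q \to \Q_p$ that lifts $\lambda$.
We shall modify $B$ so that the dual lattice of $Q$ is exactly $P$.

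\smallskip
\emph{Step 1: $\pi_* \colon h^i(Q) \to h^i(M)$ is injective for every $i$.}
Up to sign, this map is the cup product with $\alpha$ on $h^{i-1}(\Z_p)$.
Restriction to $\Pi$ is injective on $H^1(\Gamma, M)$, so $\alpha$ has order $\#\Pi$ in $h^1(M)$.
By duality there is $\alpha' \in h^{-2}(M^{\vee})$ such that $\alpha' \cup \alpha$ generates $h^{-1}(\Q_p/\Z_p) \simeq \Z/\#\Pi\,\Z$.
The cup product with such a generator is an isomorphism $h^{i-1}(\Z_p) \to h^{i-2}(\Q_p/\Z_p)$.
This proves the assertion.
Consequently the inclusion $P \to Q$ is zero on all $h^i$.

\smallskip
\emph{Step 2: removal of a projective summand.}
Choose a decomposition $Q = Q_0 \oplus Q_1$ with $Q_1 \subset P$ of the largest possible rank.
Then $P = P_0 \oplus Q_1$ with $P_0 = P \cap Q_0$.
The split injection $Q_1 \to Q$ is zero on cohomology by Step 1, so $Q_1$ is projective.
Let $\iota \colon P_0 \to Q_0$ be the inclusion.
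We have the following property:
\begin{equation}\label{eq:min}
\text{$1 - s \iota$ is invertible for every $\Gamma$-homomorphism $s \colon Q_0 \to P_0$.}
\end{equation}
Indeed, if $s\iota$ were not topologically nilpotent, then by Fitting's lemma it would be an automorphism on a nonzero summand of $P_0$.
That summand would be a summand of $Q_0$, contrary to the choice of $Q_1$.

\smallskip
\emph{Step 3: the map $\varphi \colon P_0 \to Q_0^*$ induced by $B$ is an isomorphism.}
Let $\psi \colon Q_0 \to P_0^*$ be the other map induced by $B$.
We have a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
0 & \to & P_0 & \overset{\iota}{\to} & Q_0 & \to & M & \to & 0 \\
 & & \downarrow {\scriptstyle \varphi} & & \downarrow {\scriptstyle \psi} & & \downarrow {\scriptstyle \lambda} & & \\
0 & \to & Q_0^* & \overset{\iota^*}{\to} & P_0^* & \to & M^{\vee} & \to & 0.
\end{array}
\]
As $\lambda$ is an isomorphism, it yields an exact sequence
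\begin{equation}\label{eq:cone}
0 \to P_0 \xrightarrow{(\iota, \varphi)} Q_0 \oplus Q_0^* \xrightarrow{\psi - \iota^*} P_0^* \to 0.
\end{equation}
We show that this sequence splits.

The map $\iota$ is zero on cohomology, hence so is $\iota^*$ by duality.
We thus have exact sequences
\[
0 \to h^i(P_0^*) \to h^i(M^{\vee}) \to h^{i+1}(Q^*) \to 0.
\]
By Step 1, $\psi_* \colon h^i(Q_0) \to h^i(P_0^*)$ is injective, and its cokernel has order
\[
\frac{\# h^i(M)}{\# h^i(Q) \cdot \# h^{i+1}(Q^*)}.
\]
Duality and \eqref{eq:A} give $\# h^{-1}(M) = \# h^0(M) = \#\Pi^{\ab}$.
So by \eqref{eq:orders} the cokernel is trivial for $i = -1$ and $i = 0$.

Choose a surjection $t \colon T \to P_0^*$ from a projective lattice, and let $W$ be the kernel of $\psi + t \colon Q_0 \oplus T \to P_0^*$.
Then $h^{i+1}(W)$ is the cokernel of $\psi_*$ in degree $i$, so $h^0(W) = h^1(W) = 0$.
Hence $W$ is projective and $\psi + t$ has a section.
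Since $t$ lifts to $Q_0 \oplus Q_0^*$, the sequence \eqref{eq:cone} splits.

We therefore have $s \iota + s' \varphi = 1$ on $P_0$ for some $s$ and $s'$.
By \eqref{eq:min}, $s' \varphi$ is invertible.
So $\varphi$ is a split injection between lattices of the same rank, and hence an isomorphism.

\smallskip
\emph{Step 4: conclusion.}
Both $Q \otimes \Q_p$ and $Q_0 \otimes \Q_p$ have nondegenerate symmetric forms, namely $\langle\ , \ \rangle$ and $B$.
So the character of $Q_1$ satisfies the hypothesis of Lemma \ref{lem:proj}, and $Q_1$ has a unimodular symmetric form $B_1$.
The orthogonal sum of $B|_{Q_0}$ and $B_1$ still lifts $\lambda$, and the dual lattice of $Q$ with respect to it is $P$.
Its inverse is an isomorphism $Q^* \to P$.
The composite $F \to Q^* \to P \subset F$ is a presentation of $(M, \lambda, \alpha)$.
This finishes the proof of Theorem \ref{thm:local}. \qed

\section{The obstruction class}\label{sec:obs}

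Let $U_p \subset k_p^{\times}$ be the set of the elements $\Nm(u)$, where $u$ runs over the invertible hermitian matrices of all sizes over $\Z_p[\Gamma]$.
It is a subgroup of the unit group of the maximal order of $k_p$.
It is open, as one sees by taking $u$ central and close to $1$.
By Lemma \ref{lem:good}, it is the whole unit group when $p \nmid 2\#\Gamma$.

\begin{defn}
We put
\[
C(\Gamma) = \Cok \Big( k^+ \to \bigoplus_{p \neq \ell} k_p^{\times} / U_p \Big).
\]
\end{defn}

This is a quotient of a product of narrow ray class groups of the fields $k_i$, so it is finite.

\begin{prop}\label{prop:unique}
If two presentations over $\Z_p$ present the same triple, then their determinants agree modulo $U_p$.
\end{prop}

\begin{proof}
Let $(L, d)$ and $(L', d')$ be the presentations, on free modules $F$ and $F'$.
The isomorphism of triples respects $\alpha$, so it extends to an isomorphism $F/LF \simeq F'/L'F'$ compatible with $d$ and $d'$.
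Call this module $E$.
Replace $L$ by $L \oplus 1$ and $L'$ by $1 \oplus L'$, both acting on $F \oplus F'$.
As in Schanuel's lemma, the two surjections $F \oplus F' \to E$ differ by an automorphism of $F \oplus F'$.

By Lemma \ref{lem:ops}, we may therefore assume that $F = F'$, $d = d'$, $LF = L'F$, and that the associated forms $B$ and $B'$ on $Q$ are congruent modulo $\Z_p$.
We may also assume $\ol{d} = (1, 0, \dots, 0)$.
Let $n$ be the size.

By Lemma \ref{lem:ext}, there is a hermitian endomorphism $\beta$ of $F$ with $B'(x, y) - B(x, y) = \langle x, \beta y \rangle$ for $x, y \in Q$.
This gives
\begin{equation}\label{eq:LL}
L = (1 + L \beta) L'.
\end{equation}
The lattices $L^{-1} Q$ and $L'^{-1} Q$ in $Q^* \otimes \Q_p$ coincide, because both are dual to $LF = L'F$.
So $1 + L\beta$ is an automorphism of $Q$.
It is the identity on $F/Q$, hence an automorphism of $F$.
It follows that the hermitian matrix
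\[
u = \begin{pmatrix} -\beta & 1 \\ 1 & L \end{pmatrix}
\]
is invertible over $\Z_p[\Gamma]$.

For $i \neq 0$, the $A_i$-components of $L$ and $L'$ are invertible, and \eqref{eq:LL} reads $L'^{-1} = L^{-1} + \beta$.
Taking the Schur complement, we find
\[
\Nm_i(u) = \Nm_i(L) \Nm_i(-\beta - L^{-1}) = \Nm_i(-1_n) \Nm_i(L) / \Nm_i(L').
\]
For $i = 0$, write $\ol{L} = 0 \oplus L_1$ and $\ol{L'} = 0 \oplus L_1'$.
Then \eqref{eq:LL} gives
\[
\Nm_0(u) = (-1)^n \det(1 + \ol{L}\, \ol{\beta}) = \Nm_0(-1_n) \det(L_1) / \det(L_1').
\]
Hence $\delta(L, d) / \delta(L', d) = \Nm(u) / \Nm(-1_n) \in U_p$.
\end{proof}

For $p \nmid \#\Gamma$, the zero triple has the presentation $1 - e$ of size one, whose determinant is $1$.
So the following definition makes sense.

\begin{defn}\label{defn:c}
Let $\bM$ satisfy \eqref{eq:A} for all $p \neq \ell$.
For each $p$, choose a presentation $(L_p, d_p)$ of $\bM_p$ over $\Z_p$ by Theorem \ref{thm:local}.
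We define $c(\bM) \in C(\Gamma)$ as the class of $(\delta(L_p, d_p))_{p \neq \ell}$.
\end{defn}

By Proposition \ref{prop:unique}, it depends only on the isomorphism class of $\bM$.

\begin{proof}[Proof of Theorem \ref{thm:all}]
We may assume that $\Sigma$ contains the prime divisors of $2\#\Gamma \cdot \#M$.
Let $c \in C(\Gamma)$.
By weak approximation, $c - c(\bM)$ is represented by a family $(a_p)_{p \neq \ell}$ with $a_p \in U_p$ for $p \in \Sigma$.
After multiplying by a positive integer that is close to $1$ at the primes of $\Sigma$, we may assume that every $a_p$ is integral.

For each of the finitely many $p$ with $a_p \notin U_p$, Lemma \ref{lem:good} gives a hermitian $h_p \in \Z_p[\Gamma]$ with $\Nm(h_p) = a_p$.
Then $((1 - e) \oplus h_p, \deg \oplus\, 0)$ is a presentation over $\Z_p$ with determinant $a_p$.
Let $\bM'$ be the sum of $\bM$ and the triples so presented.
It satisfies (A), and $c(\bM') = c$.
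\end{proof}

\section{Construction of coverings}\label{sec:global}

\subsection{The real place}

For a hermitian $L \in M_n(\R[\Gamma])$ with $\deg \circ L = 0$, we define $\delta(L) \in k \otimes \R$ by the same formulas as before.
We call $L$ \emph{graphic} if $\langle Lu, v \rangle < 0$ for all distinct $u, v \in S$.
This is an open condition.
Let $\cZ$ be the group of totally positive units of the ring $k \cap \Z'[\Gamma]$.
We regard its elements as hermitian matrices of size one.

\begin{lem}\label{lem:real}
There is an integer $n_0$ with the following property.
For every $n \geq n_0$ and $\delta \in k^+$, there exist $z \in \cZ$ and a graphic $L \in M_n(\R[\Gamma])$ such that $\delta(L) = \delta \Nm(z)$.
\end{lem}

\begin{proof}
Write $k \otimes \R = \R^r$, and let $\Log$ be the coordinatewise logarithm on its positive elements.
The group $\cZ$ has finite index in the product of the groups of $\ell$-units of the fields $k_i$.
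By Dirichlet's unit theorem, $\Log \cZ$ is cocompact in $\R^r$.
We have $\Nm_i(z) = z_i^{m_i}$, where $m_i$ is the degree of $\Nm_i$ on $A_i$, so $\Log \Nm(\cZ)$ is also cocompact.
It therefore suffices to show that the set of all $\Log \delta(L)$, for graphic $L$ of size $n$, contains a ball whose radius tends to infinity with $n$.

Let $\Omega$ be the set of hermitian $w \in \R[\Gamma]$ of augmentation zero whose coefficients at all $\gamma \neq 1$ are negative.
It is a nonempty open subset of the hermitian part of $\prod_{i \neq 0} A_i \otimes \R$, and $1 + w$ is positive definite for $w \in \Omega$.
By scaling $1 + w$ with central elements close to $1$, we see that the vectors $(\Log \Nm_i(1 + w))_{i \neq 0}$ cover a ball $D \subset \R^{r-1}$.
This ball does not depend on $n$.

Let $L_0$ be the orthogonal projection of $\R[\Gamma]^n$ onto $\Ker(\deg)$.
For $s \in \R$ and $w \in \Omega$, the matrix $L = \exp(s) (L_0 + w 1_n)$ is graphic, and
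\[
\delta(L)_0 = \exp((n-1)s) / n, \qquad \delta(L)_i = \exp(n m_i s) \Nm_i(1 + w)^n \quad (i \neq 0).
\]
Let $m \in \R^{r-1}$ have the coordinate $m_i$ at the real places of $k_i$.
Then $(a, b) \in \R \times \R^{r-1}$ is of the form $\Log \delta(L)$ as soon as
\[
\frac{b}{n} - \frac{a + \log n}{n - 1}\, m \in D.
\]
The left hand side is a surjective affine function of $(a, b)$ with Lipschitz constant $O(1/n)$.
The inverse image of $D$ thus contains a ball of the required size.
\end{proof}

\subsection{Strong approximation}

We use the following theorem.

\begin{thm}[{Borovoi--Demarche \cite[Theorem 8.4 of the arXiv version]{BD13}}]\label{thm:BD}
Let $G$ be a simply connected semisimple group over a number field $K$, and let $H \subset G$ be a connected semisimple subgroup.
Let $\Sigma$ be a finite set of places containing a finite place, and let $\mathbb{A}^{\Sigma}$ be the ring of adeles away from $\Sigma$.
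If $G(K)$ is dense in $G(\mathbb{A}^{\Sigma})$, then $(G/H)(K)$ is dense in $(G/H)(\mathbb{A}^{\Sigma})$.
\end{thm}

Fix $n \geq 4$ and $\delta \in k^+$.
For $\cO = \Q, \R, \Q_p, \Z_p$, let $\cX(\cO)$ be the set of hermitian $L \in M_n(\cO[\Gamma])$ with $\deg \circ L = 0$ and $\delta(L) = \delta$.

\begin{prop}\label{prop:SA}
The set $\cX(\Q)$ is dense in $\cX(\R) \times \prod'_{p \neq \ell} \cX(\Q_p)$, where the restricted product is taken with respect to the sets $\cX(\Z_p)$.
\end{prop}

\begin{proof}
Put $B_i = M_n(A_i)$ for $i \neq 0$, and $B_0 = M_{n-1}(\Q)$.
A symmetric matrix with zero row sums is the same as the symmetric matrix obtained by deleting its first row and column.
Hence $\cX$ is the product of the restrictions of scalars of the $k_i$-varieties
\[
\cX_i = \{ h \in B_i \mid h^* = h,\ \Nm_i(h) = \delta_i \},
\]
and we may treat each $\cX_i$ separately.
It has a $k_i$-point by Lemma \ref{lem:rat}.

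The simply connected group $G = \mathrm{Res}_{K_i/k_i} \SL_1(B_i)$ acts on $\cX_i$ by $h \mapsto g h g^*$.
Let $m \geq 3$ be the degree of $B_i$.
Over an algebraic closure, this action is one of the following:
\begin{itemize}
\item $\SL_m$ acting on the symmetric matrices of given determinant;
\item $\SL_m$ acting on the alternating matrices of given pfaffian;
\item $\SL_m \times \SL_m$ acting on all matrices of given determinant.
\end{itemize}
Each is transitive, and the stabilizers $\mathrm{SO}_m$, $\mathrm{Sp}_m$, and $\SL_m$ are connected and semisimple.
Moreover, $G$ is almost $k_i$-simple and isotropic.
By the theorem of Kneser and Platonov \cite[Theorem 7.12]{PR94}, it has strong approximation away from the places above $\ell$.
Now apply Theorem \ref{thm:BD} with this set of places.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

For a $\Gamma$-covering, $\cL_Y$ presents $\bM(Y)_p$ over $\Z_p$ for every $p$.
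So (A) follows from Theorem \ref{thm:local}, and (B) follows from \eqref{eq:pos}.

Conversely, let $\bM$ satisfy (A) and (B).
There are presentations $(L_p, d_p)$ of $\bM_p$ and an element $\delta \in k^+$ such that $\delta(L_p, d_p) \in \delta U_p$ for all $p \neq \ell$.
Let $\Sigma$ be the set of primes $p \neq \ell$ that divide $2\#\Gamma \cdot \#M$.

\smallskip
\emph{Step 1: a common size and determinant.}
For $p \in \Sigma$, we add an invertible hermitian block to $L_p$ so that its determinant is exactly $\delta$ (Lemma \ref{lem:ops}).
For $p \notin \Sigma$, we have $\delta \in U_p$.
By Lemma \ref{lem:good}, we may then replace $L_p$ by $(1 - e) \oplus u_p$, where $u_p \in \Z_p[\Gamma]$ is a hermitian unit with $\Nm(u_p) = \delta$.
The sizes are now bounded.
Adding identity blocks, we make all of them equal to $n - 1$ for some $n \geq \max(n_0, 4)$.

Take $z \in \cZ$ and a graphic $L_{\infty}$ of size $n$ as in Lemma \ref{lem:real}.
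Append the block $z$ to every $L_p$, and replace $\delta$ by $\delta \Nm(z)$.
Finally, transform each $d_p$ into $\deg$ by an element of $\SL_n(\Z_p)$.
We now have $L_{\infty} \in \cX(\R)$ and $L_p \in \cX(\Z_p)$ for all $p \neq \ell$, and $L_p$ presents $\bM_p$.

\smallskip
\emph{Step 2: a global matrix.}
By Proposition \ref{prop:SA}, there is an $L \in \cX(\Q)$ that has entries in $\Z'[\Gamma]$, is graphic, and is as close as we like to $L_p$ for each $p \in \Sigma$.

For $p \in \Sigma$, if $L$ is close enough to $L_p$, then the two matrices have the same image over $\Z_p$, and their inverses on $Q$ agree modulo $\Z_p$.
So $L$ presents $\bM_p$.
For $p \notin \Sigma$, the ring $\Z_p[\Gamma]$ is a maximal order and $\delta(L)$ is a unit at $p$.
So $L$ presents the zero triple, which is $\bM_p$.
Thus $L$ presents $\bM$ over $\Z'$.

Multiplying $L$ by $\ell^j$ leaves $M$ and $\alpha$ unchanged and multiplies $\lambda$ by $\ell^{-j}$.
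Choosing a large $j$ with $\ell^j \equiv 1 \bmod \#M$, we may assume that
\[
w(u, v) = -\langle Lu, v \rangle
\]
is a positive integer divisible by $\ell$ for all distinct $u, v \in S$.

\smallskip
\emph{Step 3: the graph.}
We build a graph $Y$ on the vertex set $S$.
For each $\Gamma$-orbit of unordered pairs of distinct vertices, choose a representative $\{u, v\}$ and add free $\Gamma$-orbits of edges, each generated by one edge joining $u$ and $v$.
If the stabilizer of $\{u, v\}$ is trivial, we add $w(u, v)$ such orbits.
Otherwise the stabilizer has order two, so $\ell = 2$ and $w(u, v)$ is even.
Each orbit then contains two edges joining $u$ and $v$, and we add $w(u, v)/2$ orbits.

The graph $Y$ is connected, and $\Gamma$ acts freely on its vertices and unoriented edges.
Its Laplacian is $L$.
So $Y$ is a $\Gamma$-covering with the required property. \qed

\begin{proof}[Proof of Corollary \ref{cor:p}]
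Take $\ell = 2$ if $p$ is odd, and $\ell = 3$ if $p = 2$.
The condition is necessary by Theorem \ref{thm:local}.
For the converse, take the prime-to-$\ell$ part of the triple of any $\Gamma$-covering, and replace its $p$-part by the given triple.
The result satisfies (A).
By Theorem \ref{thm:all}, we can achieve (B) without changing the $p$-part, and then Theorem \ref{thm:main} applies.
\end{proof}

\section{Abelian coverings}\label{sec:ab}

In this section $\Gamma$ is abelian.
Then $\Nm$ is the usual determinant, and $U_p$ is the group of hermitian units of $\Z_p[\Gamma]$.
So $C(\Gamma)$ is the narrow class group of the order $\Lambda$ of hermitian elements of $\Z'[\Gamma]$.

\subsection{Relation with Fitting ideals}

Let $\bM$ satisfy (A), and let $0 \to M \to E \to \Z' \to 0$ be the extension with class $\alpha$.
The local determinants of Definition \ref{defn:c} generate an invertible fractional ideal $\mathfrak{d}$ of $\Lambda$, whose narrow class is $c(\bM)$.
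Since $(1 - e) \delta(L_p, d_p) = \det(L_p)$, we have
\[
\Fitt_{\Z'[\Gamma]}(E) = (1 - e)\, \mathfrak{d}\, \Z'[\Gamma].
\]
For a covering, $\mathfrak{d}$ is generated by $Z_{Y/X} + \#\Jac(X) \cdot e$, where $Z_{Y/X} = \det(\cL_Y)$.
Thus (B) is a refinement of the equality $\Fitt_{\Z[\Gamma]}(\Pic(Y)) = (Z_{Y/X})$ of \cite[\S 2]{Kat23}, and Theorem \ref{thm:main} says that there is no further global restriction.

\begin{cor}\label{cor:Fitt}
The ideals of $\Z'[\Gamma]$ of the form $(Z_{Y/X})$ for some $\Gamma$-covering are exactly the ideals $(Z)$, where $Z$ has augmentation zero and $\chi(Z) > 0$ for all characters $\chi \neq 1$.
For each such $Z$, there is a covering with $\Pic(Y) \otimes \Z' \simeq \Z'[\Gamma]/(Z)$.
\end{cor}

\begin{proof}
The element $Z_{Y/X}$ has the stated properties by \eqref{eq:pos}.
Conversely, such a $Z$ is a presentation of size one over $\Z'$, with determinant $Z + e \in k^+$.
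Its triple satisfies (A) and (B), so it comes from a covering.
Since $\alpha$ determines the extension, $\Pic(Y) \otimes \Z' \simeq \Z'[\Gamma]/(Z)$.
\end{proof}

By \cite[Theorem 1.1]{Kat23}, the Fitting ideal of $\Jac(Y)/N_{\Gamma} \Jac(Y)$ over $\Z[\Gamma]/(N_{\Gamma})$ is $Z_{Y/X}$ times an explicit fractional ideal depending only on $\Gamma$.
Hence Corollary \ref{cor:Fitt} also lists the possible values of that Fitting ideal away from $\ell$.

\subsection{Examples}

\begin{eg}\label{eg:7}
Let $\Gamma = \langle \sigma \rangle$ have order $7$, and let $\ell = 2$.
The element $L = 2 - \sigma - \sigma^{-1}$ is the Laplacian of the cycle of length $7$.
Its Jacobian group is $\Z/7\Z$, with the pairing $-xy/7$.
For $a \in \Z_7^{\times}$, let $\bM^{(a)}$ be the triple presented by $aL$ over $\Z_7$.
It is the triple of the cycle with the pairing multiplied by $a^{-1}$.
These are all the triples of order $7$ that satisfy (A), and each is the $7$-part of some $\bM(Y)$ by Corollary \ref{cor:p}.

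We have $k = \Q \times k_1$ with $k_1 = \Q(\zeta_7 + \zeta_7^{-1})$.
Let $\mathfrak{q}$ be the prime of $k_1$ above $7$.
The group $U_7$ consists of the pairs of units that are congruent modulo $\mathfrak{q}$.
So $c(\bM^{(a)}) = 0$ means that there are totally positive $2$-units $\delta_0 \in \Q$ and $\delta_1 \in k_1$ with $\delta_1 \equiv a \delta_0 \bmod \mathfrak{q}$.

Both $\delta_0$ and $N_{k_1/\Q}(\delta_1)$ are powers of $2$, and the powers of $2$ are exactly the nonzero squares modulo $7$.
Since $N_{k_1/\Q}(\delta_1) \equiv \delta_1^3 \bmod \mathfrak{q}$, the element $\delta_1$ is a square modulo $\mathfrak{q}$ as well.
Therefore $c(\bM^{(a)}) = 0$ if and only if $a$ is a square modulo $7$.
In particular, no $\Gamma$-covering has $\Z/7\Z$ with the pairing $xy/7$ as the odd part of its Jacobian group.
\end{eg}

\begin{eg}\label{eg:2}
Let $\Gamma$ be trivial.
Then (A) is empty and $C(\Gamma) = 0$.
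So for every $\ell$, each group with pairing of order prime to $\ell$ is the prime-to-$\ell$ part of a Jacobian group.

However, $(\Z/2\Z)^2$ with the alternating pairing is not a Jacobian group.
Indeed, a Jacobian group is the orthogonal sum of those of the blocks of the graph, and this pairing is indecomposable.
A block has at least as many spanning trees as edges.
So the only blocks with four spanning trees are the cycle of length four and the graph with four parallel edges, and both have cyclic Jacobian group.
\end{eg}

\appendix

\section{Notes on hermitian determinants}\label{sec:app}

We keep the notation of \S\ref{ss:det}.

\begin{lem}\label{lem:good}
Let $p \nmid 2\#\Gamma$.
Every element $x$ of the maximal order of $k_p$ is $\Nm(h)$ for some hermitian $h \in \Z_p[\Gamma]$.
If $x$ is a unit, so is $h$.
\end{lem}

\begin{proof}
The ring $\Z_p[\Gamma]$ is a product of matrix algebras over unramified extensions of $\Z_p$.
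Consider its factor at a place of $k$ above $p$.
It is either a matrix algebra whose involution is adjoint to a unimodular symmetric, hermitian, or alternating form, or a product of two matrix algebras exchanged by the involution.
In each case it contains a hermitian idempotent $f$ of rank one (of rank two in the alternating case).
Then $h = 1 - f + xf$ has the required properties.
\end{proof}

\begin{lem}\label{lem:rat}
Every totally positive $x \in k_i$ is $\Nm_i(h)$ for some hermitian $h \in M_2(A_i)$.
\end{lem}

\begin{proof}
We may pad with identity blocks, so a matrix of size one also suffices.
We use the theorem of Hasse--Schilling--Maass \cite[Theorem 33.15]{Rei75}, which implies that every element of $K_i^{\times}$ that is positive at all real places is a reduced norm from $A_i$.

In the symplectic case, write $x = \Nrd(g)$ and take $h = g g^*$.

In the unitary case, let $U$ be the unitary group of $A_i$, and let $U_1$ be the norm one torus of $K_i/k_i$.
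The set $H^1(k_i, U)$ classifies the invertible hermitian elements of $A_i$ up to $h \sim g h g^*$.
The natural map
\[
H^1(k_i, U) \to H^1(k_i, U_1) = k_i^{\times} / N_{K_i/k_i}(K_i^{\times})
\]
is induced by $\Nrd$ (see \cite[\S 29]{KMRT}).
For a connected reductive group over a number field with simply connected derived group, the map from its $H^1$ to that of its maximal quotient torus is surjective \cite[\S 5]{Bor98}.
So there is a hermitian $h$ with $\Nrd(h) = x N_{K_i/k_i}(y)$ for some $y \in K_i^{\times}$.
Replace $h$ by $g h g^*$ with $\Nrd(g) = y^{-1}$.

In the orthogonal case, choose a primitive hermitian idempotent $f \in A_i$; one exists because the involution is positive.
The division algebra $\Delta = f A_i f$ has an orthogonal involution, so it is $k_i$ or a quaternion algebra.
For a hermitian $y \in \Delta$, we have $\Nm_i(1 - f + y) = \Nrd_{\Delta}(y)$.
If $\Delta = k_i$, take $y = x$.
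Otherwise $\Nrd_{\Delta}$ is a nondegenerate ternary quadratic form $q$ on the hermitian elements of $\Delta$.
The form $q(y_1) - x\, q(y_2)$ in six variables is indefinite at every real place.
It is therefore isotropic, and it has a zero with $q(y_2) \neq 0$.
Take $h = (1 - f + y_1) \oplus (1 - f + y_2)^{-1}$.
\end{proof}

\end{document}
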